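\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\bW}{\overline{W}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\gr}{gr}
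\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Spetsial Groups and Vertex Algebras]{Spetsial Reflection Groups and Vertex Algebras with $\calN=2$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonetti, Meneghelli and Rastelli predicted that, for every complex reflection group $\Gamma$, the singularity $\calM_\Gamma=(V\oplus V^*)/\Gamma$ is the associated variety of a simple $\calN=2$ vertex operator superalgebra realised in $\dim V$ many $\beta\gamma bc$-systems. Arakawa, Kuwabara and M\"oller constructed an algebra with this associated variety and free-field realisation for the symmetric groups. We decide the existence question for all groups of rank two: the algebra exists if and only if $\Gamma$ is spetsial. Thus it exists for the exceptional groups $G_4$, $G_6$, $G_8$ and $G_{14}$ and for none of the other fifteen. In arbitrary rank, we show that it can exist only for spetsial groups.
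\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite group $\Gamma$ generated by complex reflections of $V=\C^r$, with $V^\Gamma=0$, and let $p_1,\dots,p_r$ be the degrees of its basic invariants $\beta_1,\dots,\beta_r$. Bonetti, Meneghelli and Rastelli \cite{BMR19} predicted that
\[
\calM_\Gamma\coloneqq(V\oplus V^*)/\Gamma
\]
is the associated variety of a simple $\calN=2$ vertex operator superalgebra of central charge $c_\Gamma=-3\sum_i(2p_i-1)$, contained in the tensor product $\Omega_\Gamma$ of $r$ many $\beta\gamma bc$-systems. For crystallographic $\Gamma$, it is a candidate for the image of an $\calN\ge3$ superconformal field theory under the 4D/2D duality \cite{BLL15}.

Their evidence includes explicit formulae, extending \cite{Ada16}, for the cyclic and dihedral groups, the Coxeter groups of rank three and $G(3,1,2)$. For $\Gamma=S_N$, Arakawa, Kuwabara and M\"oller \cite{AKM23} obtained an algebra with the predicted central charge, free-field realisation and associated variety from a sheaf on the Hilbert scheme. Their method has been carried over to quiver and hypertoric varieties \cite{CSYZ26,AFM26}. For Weyl groups there is also the BRST construction of \cite{BLL15}, which gives simple algebras \cite{BG25} whose strong generators are known in type~$A$ \cite{He26}. All these constructions start from a Hamiltonian reduction, and we know of no published result for a non-real exceptional group.

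\medskip

In this article we work directly with the reflection arrangement, and find that existence is governed by a condition from the theory of Hecke algebras. The irreducible \emph{spetsial} groups \cite{Mal98,BMM14} are $S_N$, $G(e,1,r)$, $G(e,e,r)$ and
\[
G_4,\ G_6,\ G_8,\ G_{14},\ G_{23},\dots,G_{30},\ G_{32},\dots,G_{37}
\]
in the Shephard--Todd notation. A group is spetsial if its irreducible factors are. We use nothing about this notion except the list.

To state a negative result, we must make the prediction precise. The algebra $\Omega_\Gamma$ carries a conformal weight $h$, an $\calN=2$ charge $q$, a fermion number and a filtration by a degree $R$. Setting fermions and derivatives to zero gives a map $\calP$ from $\Omega_\Gamma$ to $\C[T^*(V/\Gamma)]\supset\C[\calM_\Gamma]$. We say that a subalgebra $W\subset\Omega_\Gamma$ is \emph{of BMR type} if it is graded by fermion number, contains the $\beta_i$ and the $\calN=2$ superconformal algebra, and satisfies:
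\begin{enumerate}[label=(\alph*)]
\item $h\ge|q|/2$ on $W$, and the vectors with $h=-q/2$ are antichiral;
\item $h\ge R$ on $\gr W$, and $\calP$ maps the part with $h=R$ isomorphically onto $\C[\calM_\Gamma]$.
\end{enumerate}
Condition (a) expresses the multiplet structure postulated in \cite{BMR19}. Condition (b) combines their property (vi) with their identification of $R$ with the four-dimensional $R$-filtration, for which $h=R$ singles out the Higgs branch operators.

\begin{maintheorem*}
Let $\Gamma$ be a complex reflection group of rank at most two. An algebra of BMR type exists if and only if $\Gamma$ is spetsial. In that case the joint kernel $\W_\Gamma\subset\Omega_\Gamma$ of the screening operators \eqref{eq:def} is of BMR type. It is a simple $\calN=2$ vertex operator superalgebra of CFT-type and central charge $c_\Gamma$, and
\[
X_{\W_\Gamma}\cong\calM_\Gamma
\]
as Poisson varieties.
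\end{maintheorem*}

So the conclusions of \cite{AKM23} on the central charge, the associated variety and the free-field realisation hold, together with simplicity, for $G_4$, $G_6$, $G_8$ and $G_{14}$. The last three of these singularities have no projective symplectic resolution \cite{Bel09}. The prediction fails for $G_5$, $G_9$, $G_{10}$, $G_{16}$, $G_{17}$, $G_{18}$, $G_{20}$ and $G_{21}$, although these groups are well-generated and $G_5$ is crystallographic. The negative half holds in every rank.

\begin{theorem*}
If a complex reflection group admits an algebra of BMR type, then it is spetsial.
\end{theorem*}

The proof lifts functions on $\calM_\Gamma$ order by order in $R$, in the spirit of the obstruction theories of \cite{GMS04,BN26}. The decisive obstruction has order two. Let $n_H+1$ be the order of the stabiliser of a reflecting line $H$, let $N_\Gamma=\sum_Hn_H$, and let $T_H$ be the squared cotangent of the Hermitian angle between $H$ and a fixed reflecting line $K$. The obstruction at $K$ is the number
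\begin{equation}\label{eq:oK}
o_K=\sum_{H\ne K}n_H\Bigl(\bigl(n_H+n_K-\tfrac12\bigr)T_H+\frac{n_H+n_K-2}{2}\,T_H^2-\frac{(N_\Gamma-n_H)T_H}{1+T_H}\Bigr).
\end{equation}
We find by evaluation that all $o_K$ vanish exactly when $\Gamma$ is spetsial. We have no conceptual explanation for this.

\medskip

We expect the Main Theorem to hold in all ranks, but we do not prove existence in rank at least three. We prove the strong finite generation predicted in \cite{BMR19} only for cyclic groups. In rank two, $\W_\Gamma$ is therefore shown to be quasi-lisse in the sense used in \cite{AKM23}: its associated variety has finitely many symplectic leaves.

\subsection*{Outline}
Section~\ref{sec:free} defines $\W_\Gamma$, and Section~\ref{sec:cyclic} treats the cyclic groups, which serve as local models. Section~\ref{sec:obs} develops the obstruction theory in rank two. In Section~\ref{sec:two} we derive \eqref{eq:oK} and the negative results. Section~\ref{sec:exc} removes the higher obstructions for the four exceptional groups. Section~\ref{sec:var} proves simplicity and determines the associated variety.

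\subsection*{Notation}
We fix a $\Gamma$-invariant Hermitian form and dual unitary coordinates $x^i,y_i$ on $V\oplus V^*$. Repeated indices are summed. For a reflecting hyperplane $H$, the pointwise stabiliser $\Gamma_H$ has order $e_H=n_H+1$. We let $x_H$ be a unit linear form vanishing on $H$ and $y_H$ the dual coordinate, and put $j_H=x_Hy_H$ and $S_H=\{x_H=y_H=0\}$. A bar on a function denotes complex conjugation combined with $x\leftrightarrow y$. Finally, $R_W=W/W_{(-2)}W$ and $X_W=\Spec(R_W)_{\mathrm{red}}$ \cite{Ara12}.

\section{Free Fields}\label{sec:free}

In this section, we define $\W_\Gamma$ in arbitrary rank, show that it contains every algebra of BMR type, and prepare two tools for later use.

\subsection{Symplectic Bosons and Fermions}
Let $\tF$ be generated by even fields $x^i,y_i$ and odd fields $\psi^i,\chi_i$ with
\[
y_i(z)x^j(w)\sim\chi_i(z)\psi^j(w)\sim\delta_i^j/(z-w).
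\]
Let $F$ be the subalgebra generated by $x,y,\psi$ and $\eta=\pa\chi$. We identify vectors with differential polynomials by Wick ordering. The subscript ``reg'' means that all $x_H$ are inverted. We use the following gradings:
\[
\begin{array}{c|cccccc}
&x&y&\psi&\chi&\eta&\pa\\\hline
\text{($x$-degree, $y$-degree)}&(1,0)&(0,1)&(1,0)&(0,1)&(0,1)&(0,0)\\
\text{level}&0&0&1/2&-1/2&1/2&1\\
\Delta&0&1&1&0&1&1\\
\bD&1&0&1&0&1&1\\
\text{fermion number }f&0&0&1&-1&-1&0
\end{array}
\]
Then $h=(\Delta+\bD)/2$, $q=\bD-\Delta$ and $R=h-\text{level}$. The last three rows are vertex algebra gradings, and ``homogeneous'' refers to them. Each Wick contraction lowers the bidegree by $(1,1)$.

The \emph{symbol} of a homogeneous vector is its component of lowest level, and the vector is a \emph{lift} of its symbol. Symbols form a vertex Poisson algebra, whose non-negative products are given by single contractions. On $F_\reg$, the map $\calP$ is the projection to level zero. A vector is \emph{pure} if its $y$-degree is zero.

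The odd derivations $Q=(\psi^iy_i)_{(0)}$ and $\tQ=-(x^i\eta_i)_{(0)}$ act by
\[
Qx=\psi,\quad Q\chi=y,\qquad\tQ y=\eta,\quad\tQ\psi=\pa x
\]
and annihilate the other generators of $\tF$, so that $[Q,\tQ]=\pa$. Antichiral vectors are annihilated by $Q$. We call the elements of $\operatorname{im}Q+\operatorname{im}\tQ$ \emph{exact}.

\subsection{The Kernel of the Screenings}
By the coordinate change formulae for the chiral de Rham complex \cite{MSV99}, the fields $\beta_i(x)$, $b_i=Q\beta_i$, $c_i=(\pa x^j/\pa\beta_i)\chi_j$ and $\gamma_i=Qc_i$ generate a copy of $\Omega_\Gamma$, whose localisation at the discriminant is $\tF_\reg^\Gamma$. The $\calN=2$ algebra of \cite{BMR19}, of central charge $c_\Gamma$, is generated by
\[
J=\sum_i\bigl(p_i\beta_i\gamma_i+(p_i-1)b_ic_i\bigr)=x^iy_i-\sum_Hn_H\,\pa\log x_H,
\]
$G=QJ$ and $\tG=\tQ J=x^i\eta_i$. A vector is \emph{primary} if all $\calN=2$ modes that lower $h$ annihilate it. We define
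\begin{equation}\label{eq:def}
\W_\Gamma\coloneqq\Omega_\Gamma\cap\bigcap_i\ker\psi^i_{(0)}=\Omega_\Gamma\cap F_\reg.
\end{equation}
This follows the screening operators in \cite{Ada16,BMR19} and the description of the generic point of the Higgs branch in \cite{BeMR19}.

Write $\W_e$ for the algebra of $\Z/e\Z$. Let $\W^H$ be the tensor product of $\W_{e_H}$ with the copy of $F$ attached to $H$, localised away from the other hyperplanes. On this open set $V/\Gamma_H\to V/\Gamma$ is \'etale, and a vector lies in $\Omega_\Gamma$ if its coefficients are regular in codimension one on $V/\Gamma$. Hence
\begin{equation}\label{eq:local}
\W_\Gamma=\Bigl(\bigcap_H\W^H\Bigr)^\Gamma.
\end{equation}

\begin{lemma}\label{lem:pure}
Suppose that $v\in F_\reg^\Gamma$ lies in each $\W^H$ up to a pure vector. Then it lies in $\W_\Gamma$ up to a pure vector. In particular, every $\xi\in\C[\calM_\Gamma]$ of $y$-degree one has a lift $\hat\xi\in\W_\Gamma$.
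\end{lemma}
\begin{proof}
Expand $v$ in $\beta,\gamma,b,c$. The monomials containing $\gamma$ or $c$ have regular coefficients, and the others are pure. The last claim follows since $xy-J$ is pure in rank one.
\end{proof}

\begin{lemma}\label{lem:sing}
If $v\in\tF_\reg$ is annihilated by $u_{(n)}$ for all $n\ge1$ and all $u$ of the form $\beta_i,b_i,\hat\xi,\tQ\hat\xi$, then its symbol contains no variable of positive level. Every non-zero ideal of $\W_\Gamma$ meets $\C[V]^\Gamma$ non-trivially.
\end{lemma}
\begin{proof}
Suppose that $\ell>0$ is the largest level of a variable in the symbol. The listed modes that lower the level by $\ell$ act on the symbol as combinations of the partial derivatives in the variables of level $\ell$. Generically they span all these derivatives, since the $d\beta_i$ and the vector fields $\xi$ generically span the cotangent and tangent spaces of $V$. This is a contradiction.

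A vector of minimal $\Delta$ in an ideal is annihilated by these modes and by the $\beta_{i(0)}$. Its symbol is thus a function of $x$, and so it has $\Delta=0$.
\end{proof}

\begin{proposition}\label{prop:contained}
Every algebra $W$ of BMR type is contained in $\W_\Gamma$.
\end{proposition}
\begin{proof}
By (b), there is an algebra homomorphism from $\C[\calM_\Gamma]$ to the level-zero symbols of $W$ that inverts $\calP$. Over $V_\reg$, the source is generated by its elements of $y$-degree at most one. So the homomorphism has the form $a(x,y)\mapsto a(x,y')$, where $y'_i=y_i+A_{ij}^k(x)\psi^j\chi_k$. By (a), $Q\bar\beta_l(y')=0$. Setting $\chi=0$ gives $(\pa\bar\beta_l/\pa y_i)A_{ij}^ky_k=0$ for all $l$ and $j$, so $A=0$. Thus the lifts $\hat\xi$ may be taken in $W\cap\W_\Gamma$.

Suppose that $v\in W$ is homogeneous with $\psi^i_{(0)}v\ne0$ and with $\Delta$ minimal. The modes in Lemma~\ref{lem:sing} lower $\Delta$ and supercommute with $\psi^i_{(0)}$, so the symbol of $\psi^i_{(0)}v$ has level at most zero. But $\psi^i_{(0)}=\pa/\pa\chi_i$ raises the level by $1/2$, which contradicts (b).
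\end{proof}

\subsection{Microlocalisation and Hamiltonian Derivations}
We may invert a polynomial $\varphi(x,y)$ if we allow series whose terms have $R\to-\infty$. This is the $\hbar$-adic microlocalisation of \cite{AKM15,AKM23}. If $\varphi$ is a symbol of a subalgebra $W$, the resulting algebra $\widehat W[\varphi^{-1}]$ has the symbols $(\gr W)[\varphi^{-1}]$. Put
\[
D_\Phi\coloneqq(Q\tQ\Phi)_{(0)}.
\]
This derivation commutes with $Q$ and $\tQ$ and vanishes for exact $\Phi$. If $\Phi$ has bidegree $(1-k,1-k)$, then $D_\Phi$ has \emph{order} $k$, i.e.\ it lowers $R$ by $k$. We also allow $\Phi=\log x\log y$, for which $D_\Phi$ is single-valued of order one. We use the same notation for the induced maps on symbols.

In the next two lemmata $F$ has rank one and $j=xy$. Let $A$ be a graded vertex Poisson algebra with an $\calN=2$ action, and $U$ a compatible module with non-negative bidegrees and levels. The case $A=U=\C$ is allowed. Put
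\[
L=U\otimes F[x^{-1},y^{-1}],\qquad L^+=U\otimes F[y^{-1}],
\]
and let $\ev\colon L\to U$ set $x=y=1$ and all other variables of $F$ to zero.

\begin{lemma}\label{lem:primary}
The map $\ev$ is injective on the primary vectors of $L$ of given bidegrees in both factors. In particular, a homogeneous primary vector of $\widehat F[x^{-1},y^{-1}]$ has a symbol proportional to a monomial in $x$ and $y$, and has $f=0$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal generated by the variables of $F$ of positive level. Modulo $I$, the modes of $j$ and of the conformal vector that lower $h$ by $n$ are non-zero multiples of $x\,\pa/\pa(\pa^nx)\mp y\,\pa/\pa(\pa^ny)$. The odd modes give $y\,\pa/\pa(\pa^{n-1}\eta)$ and $x\,\pa/\pa(\pa^{n-1}\psi)$. So the leading $I$-adic term of a primary vector contains none of these variables.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\delta\colon A\otimes F[y^{-1}]\to L/L^+$ be a derivation of bidegree $(-k,-k)$, $k\ge2$, that commutes with $Q$ and $\tQ$ and preserves $h$, $q$ and $f$. Then $\delta=D_\Phi$ for some $\Phi\in L$ of bidegree $(1-k,1-k)$ and level $k-1$, with $f=0$. If $D_\Phi x=0$, then $D_\Phi=0$.
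\end{lemma}
\begin{proof}
In negative $x$-degree we have $L/L^+=L$. The partial derivative $\pa_x=y_{(0)}$ is injective on $L/L^+$ and bijective from $x$-degree $1-k$ to $x$-degree $-k$. Put $\Psi=-\pa_x^{-1}\delta y$. Since $[\pa_x,\delta]=-(\delta y)_{(0)}$, the map $\delta-\Psi_{(0)}$ commutes with $\pa_x$. It vanishes because $\pa_x$ is locally nilpotent on the source and injective on the target.

From $Qy=0$ we get $Q\Psi=0$. By skew-symmetry, $\delta x=\Psi_{(0)}x\equiv\pa_y\Psi$ modulo $\pa L$, and $\pa_y$ is bijective in the relevant degrees. So $\Psi=\pa_y^{-1}\delta x+\pa\Phi$ for some $\Phi$. As $\tQ x=0$, we obtain $\pa\Psi=Q\tQ\Psi=\pa Q\tQ\Phi$. Since $\pa$ raises the order of the pole in $x$, it is injective here, and $\Psi=Q\tQ\Phi$. If $\delta x=0$, then $\Psi\in\pa L$.
\end{proof}

\section{Cyclic Groups}\label{sec:cyclic}

In this section, we describe $\W_e$ and $A_e\coloneqq\gr\W_e$. We write $\beta=x^e$, $b=Q\beta$, $j=xy$ and $t=\eta\psi$. The case $e=2$ is due to \cite{Ada16}, and the generators below were proposed in \cite{BMR19}. Closely related extensions of affine $\mathfrak{sl}_2$ are studied in \cite{ACGY21,CNS23}.

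\subsection{Generators}

\begin{lemma}\label{lem:indicial}
Let $v\in\W_e$ be homogeneous and primary, and let $\beta(z)v=z^{-n}(v'+O(z))$ with $v'\ne0$. Then $b(z)v=O(z^{-n})$. If $0<n<e$, then $\bD(v')<0$.
\end{lemma}
\begin{proof}
If $b(z)v$ were more singular, its leading coefficient would be primary with $f=1$, contrary to Lemma~\ref{lem:primary}. Let $v''$ be its coefficient of $z^{-n}$. Since $G=b\gamma$, we have $J_{(-1)}b+\pa b=eG_{(-1)}\beta$. Apply the corresponding fields to $v$. The coefficient of $z^{-n-1}$ gives
\[
(q+e-n)v''=eQv',
\]
where $q$ is the charge of $v$. The operator $S=-\tG_{(1)}$ satisfies $[S,\beta(z)]=0$, $[S,b(z)]=(z\pa_z+e)\beta(z)$ and $[S,Q]=\bD$. Applying it, we get
\[
(q+e-n)(e-n)=e\bD(v').
\]
As $\bD(v')=\Delta(v)+q+e-n$, this means $e\Delta(v)=-n(q+e-n)$. For $0<n<e$ we have $\Delta(v)\ge n>0$, so $q+e-n<0$ and $\bD(v')<0$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
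\begin{enumerate}[leftmargin=*]
\item $\bD\ge0$ on $\W_e$.
\item There is a primary vector $\bW=y^e-e(e-1)y^{e-2}Q(\eta/x)+(\text{level}\ge2)$ in $\W_e$, and $\bW_{(e-1)}x^a=a(a+1)\cdots(a+e-1)x^{a-e}$.
\item $A_e\subset F^{\Z/e\Z}$.
\item $\W_e$ is simple and strongly generated by the $\calN=2$ algebra, $\beta$, $b$, $\bW$ and $\tQ\bW$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $v$ with $\bD<0$ and $\Delta-f/2$ minimal. It is primary. Let $n$ be as in Lemma~\ref{lem:indicial}. If $n\le0$, then $v$ is a differential polynomial in $\beta$ and $b$, and so $\bD(v)\ge0$. If $n>0$, then $v'$ is a smaller counterexample, by the lemma for $n<e$ and by $\bD(v')=\bD(v)+e-n$ otherwise.

(2) We use the bosonic screening that accompanies two fermionic ones (cf.\ \cite{FS04}). Bosonise $\beta=\mathrm e^{\mathsf u+\mathsf v}$ and $b=\mathrm e^{\mathsf w}$ with orthogonal $\mathsf u,\mathsf v,\mathsf w$ of norms $1,-1,1$. Then $\Omega_\Gamma$ is the kernel of $\oint\mathrm e^{\mathsf u}$ on $\Omega_\Gamma[\beta^{-1}]$ \cite{FMS86}, and $\psi$ is proportional to $\mathrm e^{\mathsf s}$ with $\mathsf s=\mathsf w+(1/e-1)(\mathsf u+\mathsf v)$. Put $\theta=e(\mathsf u+\mathsf s)$, so that $(\theta,\mathsf u)=(\theta,\mathsf s)=1$. With $\alpha_+(z)=\sum_{n>0}\alpha_{(-n)}z^n/n$, consider
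\[
v=\Res_z\,z^{-e}\,\mathsf u_+'(z)\exp(-\theta_+(z))\,\beta^{-1}.
\]
Moving $\mathrm e^\alpha(w)$ through this expression replaces $\mathsf u_+'$ by $\mathsf u_+'-(\alpha,\mathsf u)/(w-z)$ and gives a factor $(1-z/w)^{-(\alpha,\theta)}w^{-(\alpha,\mathsf u+\mathsf v)}$. For $\alpha=\mathsf u$ the residue in $w$ is zero. For $\alpha=\mathsf s$ it is
\[
-\tfrac1e\,\pa_z\bigl(z^{1-e}\exp(\mathsf s_+(z)-\theta_+(z))\bigr)\,\mathrm e^{\mathsf s-\mathsf u-\mathsf v},
\]
which has no residue in $z$. Hence $v\in\W_e$. For $\mathrm e^\alpha=x^a$, the coefficient of $w^{-e}$ is $-a(a+1)\cdots(a+e-1)x^{a-e}/e!$. In particular $v\ne0$.

We have $\bD(v)=f(v)=0$. By (1), $S$ is the only lowering $\calN=2$ mode that can act non-trivially on vectors with $\bD=0$. So $Sv$ is primary, and it vanishes by Lemma~\ref{lem:primary}. The same then holds for $Qv$. Thus $v$ is primary, and a multiple $\bW$ of it has the symbol $y^e$. The equation $Q\bW=0$ forces the level-one term to be a multiple of $y^{e-2}Q(\eta/x)$, and $J_{(1)}\bW=0$ fixes the coefficient. The last formula follows by skew-symmetry.

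(3) The operator $\bW_{(0)}$ lowers $\bD$, so it is locally nilpotent. On symbols it is the derivation $x\mapsto ey^{e-1}$, which raises the order of any pole in $x$.

(4) Simplicity follows from Lemma~\ref{lem:sing} and (2). By (3), $\W_e$ is of CFT-type and its vectors of weight one are quasi-primary, so it has a non-degenerate invariant form \cite{Li94}. The span of the normally ordered products of the listed fields and their derivatives is stable under their negative modes and under $Q$ and $\tQ$. Suppose that $v\ne0$ is orthogonal to this span and has minimal weight. Then $v$ is primary and $\beta_{(m)}v=\bW_{(m)}v=0$ for $m\ge e-1$. By Lemma~\ref{lem:indicial} and (1), $v$ is pure, hence a multiple of a power of $\beta$. By (2) it is a multiple of the vacuum, which is absurd.
\end{proof}

By \eqref{eq:local} and (3), $\gr\W_\Gamma\subset F^\Gamma$ for every $\Gamma$. So $\W_\Gamma$ is always of CFT-type, and it is of BMR type if and only if $\calP(\W_\Gamma)=\C[\calM_\Gamma]$.

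\subsection{Microlocal Normal Form}

\begin{lemma}\label{lem:g}
There is an automorphism $g$ of $\widehat F[x^{-1},y^{-1}]$ that commutes with $Q$ and $\tQ$ and maps $\widehat F[y^{-1}]^{\Z/e\Z}$ onto $\widehat\W_e[y^{-e}]$. Modulo order three,
\[
g=\exp D_\Phi,\qquad\Phi=(e-1)\log x\log y+\kappa(e)\,t/j^2
\]
for a constant $\kappa(e)$. Moreover, $A_e$ is stable under $\iota\colon(x,y,\psi,\eta)\mapsto(y,-x,\eta,-\psi)$.
\end{lemma}
\begin{proof}
Both subalgebras have the symbols $F[y^{-1}]^{\Z/e\Z}$, which are generated by $y^{\pm e}$ and $j$ under $Q$ and $\tQ$. Modulo order two, $\exp D_{(e-1)\log x\log y}$ maps $y^e$ to $\bW$ and $j+(e-1)\pa\log y$ to $J$. Suppose that $g$ is correct modulo order $k\ge2$. Taking the polar part in $x$ of the order-$k$ term of a vector in $g^{-1}\widehat\W_e[y^{-e}]$ defines a derivation on symbols, which extends uniquely to $F[y^{-1}]$. By Lemma~\ref{lem:inner} it is some $D_{\Phi'}$, and we replace $g$ by $g\exp D_{\Phi'}$. For $k=2$, $\Phi'$ is a multiple of $t/j^2$ up to exact terms.

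The vectors $g^{-1}\bW$ and $g^{-1}J$ have no pole in $x$ and have $\bD=0$ and $\bD=1$. So they equal $y^e$ and $-\iota J$. Now $g^{-1}\beta$ and $(-1)^e\iota\bW$ are primary for the same $\calN=2$ algebra and have the same symbol, so they agree by Lemma~\ref{lem:primary}. Hence $g^{-1}\W_e=\iota\W_e$, and $g$ preserves symbols.
\end{proof}

The obstructions will take values in the $A_e$-module $\U_e\coloneqq F^{\Z/e\Z}/A_e$.

\begin{lemma}\label{lem:U}
\begin{enumerate}[leftmargin=*]
\item $x^e$ and $y^e$ act locally nilpotently on $\U_e$, and $\pa$ is injective.
\item $x^{e-1}\pa^kx$ for $k\ge2$ and $x^{2e-3}(\pa x)^3$ are non-zero in $\U_e$.
\item $\U_e$ vanishes below level one, and $t$ is a basis of level one.
\item Modulo exact vectors, the part of level two with $f=0$ is spanned by
\[
y\pa^2x,\qquad t\,\pa(x^e),\quad t\,\pa(y^e),\qquad ty\pa x,\quad tx\pa y.
\]
For $e=2$ the last two vectors coincide in $\U_e$.
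\end{enumerate}
\end{lemma}
\begin{proof}
(1) After inverting $x^e$ or $y^e$, the algebra $A_e$ contains all invariants. Moreover, $\U_e$ is a sum of lowest-weight modules of positive weight for the M\"obius algebra.

(2) A pure element of $A_e$ is a differential polynomial in $\beta$ and $b$.

(3) The invariants of level at most $1/2$ are generated by $x^e,y^e,j$ and their images under $Q$ and $\tQ$. Hence level one is spanned by multiples of $t$. The vectors $tj$, $tx^e$ and $ty^e$ are products of two invariants of level $1/2$. Finally, $b_{(0)}t$ is a non-zero multiple of $x^{e-2}\psi\pa x\notin A_e$.

(4) Modulo exact vectors, we may assume that each monomial is $u\eta\pa\psi$, $ut\pa x$ or $ut\pa y$ with $u=u(x,y)$. We have $ty\pa x=t\,\tQ Qj$ and $tx\pa y=t\,Q\tQ j$. Since $tj,tx^e,ty^e\in A_e$, the last two families reduce to the last four listed vectors. So does $u\eta\pa\psi$ for non-constant $u$; for example, $j\eta\pa\psi=x\eta(\pa(y\psi)-\psi\pa y)$. The vector $\eta\pa\psi+y\pa^2x$ is exact. For $e=2$ use $\tQ Qj\cdot Q\tQ j=\frac14\pa(x^2)\pa(y^2)+t(x\pa y-y\pa x)$.
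\end{proof}

\section{Obstructions in Rank Two}\label{sec:obs}

In this section, $\Gamma$ is irreducible of rank two. We show that the obstruction to lifting is a Hamiltonian derivation at each reflecting line, and we settle the imprimitive spetsial groups.

\subsection{First-Order Lifts}
A vector $v$ of level one with $f=0$ equals $\eta_iM(v)^i_j\psi^j$ up to exact terms, for a unique matrix of functions $M(v)$. The rules are
\[
u\,\pa y_i\equiv\frac{\pa u}{\pa x^j}\,\eta_i\psi^j,\qquad u\,\pa x^j\equiv-\frac{\pa u}{\pa y_i}\,\eta_i\psi^j.
\]
If $v$ is $\Gamma_H$-invariant and regular near $S_H$, its class modulo $\gr\W^H$ is $M(v)_{HH}|_{S_H}\,t_H$, where $t_H=\eta_H\psi_H$. For functions $a$ and $\Phi$, one computes
\begin{equation}\label{eq:comm}
M(D_\Phi a)=[a'',\Phi''],\qquad\text{where }a''=(\pa^2a/\pa y_i\pa x^j).
\end{equation}
Let $\Pi_H=j_H''$ be the projector normal to $H$. Let $a$ be a $\Gamma_H$-invariant polynomial, or a holomorphic germ at a general point of $S_H$. Write
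\[
n_H[a'',\Pi_H]/j_H=E^x_H(a)+E^y_H(a),
\]
where $E^x_H(a)$ is obtained by setting $x_H=0$ in the numerator. By invariance, $E^x_H(a)$ has no pole in $y_H$ and $E^y_H(a)$ has none in $x_H$. Both have zero $HH$-entry.

\begin{lemma}\label{lem:first}
The function $a$ has a lift $a+a_1+\dotsb$ in $\W^H$ with
\[
M(a_1)=E_H^x(a)+\tfrac12(e_H-2)\,\pa_{x_H}^2\pa_{y_H}^2a\cdot\Pi_H.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:g} and \eqref{eq:comm}, $M(a_1)-E^x_H(a)$ is regular for every lift. It can be changed freely, except for its $HH$-entry on $S_H$. Expand $a$ in $x_H$ and $y_H$. By bidegree, only the monomial $j_H^2$ contributes to this entry. The level-one term of $J_{(-1)}J\in\W_e$ is $y\pa x-x\pa y-2(e-1)y\pa x\equiv2(e-2)t$.
\end{proof}

\subsection{The Obstruction Derivation}
Fix a reflecting line $K$ and put $e=e_K$. From now on $x,y$ without index denote the coordinates along $S_K$, and $j=xy$. We use $L$, $L^+$ and $\ev$ with $U=\U_e$. Put $\varphi=y\prod_{H\ne K}y_H$ and $\calA^K=(A_e\otimes F)[\varphi^{-1}]$. Let $g_H$ be the automorphism of Lemma~\ref{lem:g} in the variables normal to $H$.

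Consider $\Gamma_K$-invariant series $v$ with poles only along $\varphi$ and the $x_H$. We call $v$ a \emph{$k$-lift} of its symbol $a\in\calA^K$ if, modulo terms of order $k$ relative to $a$,
\begin{equation}\label{eq:cond}
v\in\widehat\W^K[\varphi^{-1}]\quad\text{and}\quad g_H^{-1}v\text{ has no pole in $x_H$ for }H\ne K.
\end{equation}
A \emph{global $k$-lift} of $a\in\C[\calM_\Gamma]$ is a vector $v\in F^\Gamma_\reg$ with symbol $a$ such that, for all $H$,
\[
v\in\W^H+r_H+(\text{level}>k)
\]
with an \emph{error} $r_H$ of level $k$. It is a $k$-lift for every $K$. By Lemma~\ref{lem:pure}, a function of $y$-degree at most $k$ that has a global $k$-lift lies in $\calP(\W_\Gamma)$.

\begin{proposition}\label{prop:obs}
Suppose that, for all $K$, all elements of $\calA^K$ have $k$-lifts. Then there are derivations $\delta_k^K\colon\calA^K\to L/L^+$ such that $a$ has a $(k+1)$-lift if and only if $\delta_k^Ka=0$. They have the following properties.
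\begin{enumerate}[leftmargin=*]
\item $\delta_1^K=0$. For $k\ge2$, $\delta^K_k=D_\Phi$ as in Lemma~\ref{lem:inner}.
\item A global $k$-lift of $a$ can be chosen so that $r_K$ defines an element of $\U_e\otimes F[x^{-1}]$ with polar part $\delta^K_ka$, provided that $a$ has a global $k$-lift at all.
\item Every $a\in\C[\calM_\Gamma]$ of $x$-degree at most one has a global $k$-lift, and a global $(k+1)$-lift if all $\delta^K_k$ vanish. For $k\ge2$, $r_K=D_\Phi a$, so $D_\Phi a$ has no pole in $y$.
\item If $k\ge2$ and $a\in\calP(\W_\Gamma)$, then $D_\Phi a$ has no pole in $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$. Take the failures of \eqref{eq:cond} at order $k$, modulo the effect of changing the order-$k$ term of $v$. They consist of principal parts along the lines $x_H=0$ and, once these are removed, a class in $L/L^+$. Here we use Lemma~\ref{lem:U}~(1). By the Cousin sequence, the obstruction therefore lies in an extension
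\[
0\longrightarrow L/L^+\longrightarrow\mathcal E\longrightarrow\bigl(H^1(V\setminus0,\mathcal O)\otimes_{\C[V]}F[\varphi^{-1}]\bigr)^{\Gamma_K}\longrightarrow0.
\]
Two $k$-lifts of $a$ differ by $k$-lifts of elements of higher level and by terms of order at least $k$, so the class depends only on $a$. The conditions \eqref{eq:cond} define subalgebras stable under $Q$ and $\tQ$. Hence we obtain a derivation $\calA^K\to\mathcal E$ commuting with $Q$ and $\tQ$.

For $k=1$ it vanishes. Indeed, let $\hat a\in\widehat\W^K[\varphi^{-1}]$ lift $a$, and put
\[
\Phi^K=\sum_{H\ne K}n_H\log x_H\log y_H,
\]
which we regard as a $\Gamma_K$-invariant germ along $S_K$. Then $\hat a+D_{\Phi^K}a$ is a $2$-lift.

Let $k\ge2$, and let $\delta'$ be the projection of the derivation to the right-hand term. There $\pa_x$ is injective. The $\bar\beta_l$ have global $k$-lifts, so the $\delta'\bar\beta_l$ do not depend on $K$. The equations $\delta'\bar\beta_l=(\pa\bar\beta_l/\pa y_i)Y_i$ define elements $Y_i$ with poles at most in the $y_H$. In the coordinates adapted to $K$, the component $Y=\delta'y$ has no pole in $y_K$. Applying $\delta'$ to $y_{(0)}y_K^e=0$ gives $\pa_xY_K=-Y_{(0)}y_K$, so $Y_K$ has none either. Thus the $Y_i$ are polynomial in $y$ of degree $1-k<0$, and they vanish. Then $\delta'$ commutes with $\pa_x$, and so $\delta'=0$. This proves (1).

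For a global $k$-lift, the principal parts of the $r_H$ are polynomial in $y$, and their class vanishes after inverting $\varphi$. So it vanishes before inverting $\varphi$. Removing the principal parts and averaging over $\Gamma$ gives (2). In (3), $r_K$ has negative $x$-degree if $k\ge2$, so it equals its polar part. For $k=1$ it has $x$-degree zero, level one and no pole, so it vanishes by Lemma~\ref{lem:U}~(3). Finally, (4) holds because $a$ has a $(k+1)$-lift.
\end{proof}

\subsection{A Bound on the Hamiltonian}
Let $k\ge2$, and write $D=D_\Phi$ and $\Psi=\ev(Q\tQ\Phi)\in\U_e$. The \emph{type} $(\mu,\nu)$ of a vector is its bidegree in the variables normal to $K$, and $\mu+\nu$ is its \emph{normal degree}.

The vector $D(j+j_K)$ has negative $x$-degree and no pole in $x$, so it is zero. Therefore each type component of $D$ commutes with the $\calN=2$ modes. Applying $Q$ and $\tQ$ gives
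\begin{equation}\label{eq:XY}
\pa\ev(Dx)=-\Psi_{(0)}\tQ Qj_K,\qquad\pa\ev(Dy)=-\Psi_{(0)}\Theta,\qquad\Theta\coloneqq Q\tQ j_K.
\end{equation}
Suppose that a type component of $\Psi$ lies in $\pa\U_e$. Then the corresponding component of $Dx$ is primary and is annihilated by $\ev$. By Lemmata~\ref{lem:primary} and~\ref{lem:inner}, this component of $D$ is zero. We discard such components, and say that the remaining types \emph{occur}. They have $\mu,\nu\ge1$, since otherwise $Q$ or $\tQ$ annihilates the component of $\ev\Phi$.

We have $\Theta_{(0)}=-\pa$ and $\Theta_{(1)}=-\bD$ on $\U_e$. If the type $(\mu,\nu)$ occurs, skew-symmetry therefore gives
\begin{equation}\label{eq:vir}
\Psi^{\mu,\nu}_{(0)}\Theta=\pa\bigl((1-\mu-k)\Psi^{\mu,\nu}+\pa(\dotsb)\bigr)\ne0.
\end{equation}

\begin{lemma}\label{lem:bound}
Let $a\in\calP(\W_\Gamma)$ have $x$-degree $p\le k$. Let $a_0(x,y)$ and $a_1(x,y)$ be its coefficients of $1$ and $j_K$. If $c(a)\coloneqq\ev(a_1-\pa_ya_0)\ne0$, then $\delta_k^K=0$.
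\end{lemma}
\begin{proof}
Suppose that some type occurs. Let $a_2$ be the coefficient of $y_K^2$ in $a$, which vanishes unless $e=2$. By \eqref{eq:XY}, in the lowest occurring normal degree,
\[
\ev(DQ\tQ a)=\Psi_{(0)}\bigl(c(a)\Theta+\ev(a_2)\,\pa(y_K^2)\bigr).
\]
The second term lowers $\mu$. By \eqref{eq:vir}, the component with the largest occurring $\mu\ge1$ is thus non-zero. But $DQ\tQ a$ has $x$-degree $p-k\le0$ and no pole in $x$.
\end{proof}

\subsection{The Imprimitive Spetsial Groups}

\begin{proposition}\label{prop:imprim}
We have $\calP(\W_\Gamma)=\C[\calM_\Gamma]$ for $G(e,e,2)$ and $G(e,1,2)$. For $G(e,1,2)$, all $\delta_k^K$ vanish.
\end{proposition}
\begin{proof}
The image of $\calP$ is a Poisson subalgebra. For a dihedral group it contains the quadratic invariant $\bar\beta_1$, since $\delta_1^K=0$. Hence it contains the polarisations of $\beta_1$ and $\beta_2$, which generate $\C[\calM_\Gamma]$.

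For $G(e,1,2)$, let $a=(x^1y_1-x^2y_2)^2$. For each $H$, choose a level-one vector with the polar part prescribed by Lemma~\ref{lem:first}, no other poles, and matrix $E_H^x(a)$. Add these vectors and a multiple of $\eta_i\psi^i$ to $a$, and average over $\Gamma$. This gives a global $2$-lift provided that the constant
\begin{equation}\label{eq:U}
\Bigl(\sum_{H\ne K}E^x_H(a)_{KK}-\tfrac12(e_K-2)\pa_{x_K}^2\pa_{y_K}^2a\Bigr)\Big|_{S_K}
\end{equation}
does not depend on $K$.

In coordinates adapted to $H$, we have $a=(j-j_H)^2$ if $H$ is an axis, and $a=(x_Hy+xy_H)^2$ otherwise. At a point of $S_K$ with $x^iy_i=1$, the contribution of $H$ is accordingly $2(e-1)j$ or $4x^2y_H/x_H-2j$. If $K$ is an axis, then \eqref{eq:U} is $e-2(e-2)$. Otherwise it is $2(e-1)-6\sum_{l=1}^{e-1}\cos^2(\pi l/e)$. Both values are $4-e$.

So $a\in\calP(\W_\Gamma)$. Since $c(a)$ is $-4$ or $2$, Lemma~\ref{lem:bound} gives $\delta^K_k=0$ for all $k\ge2$. By Proposition~\ref{prop:obs}~(3), the $\bar\beta_i$ lie in the image. Brackets of $a$ with power sums in $x$ or in $y$ give all invariant power sums $\sum_i(x^i)^my_i^n$ with $m\ne n$. Together with $x^iy_i$ and $a$, these generate $\C[\calM_\Gamma]$.
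\end{proof}

\section{The Second-Order Obstruction}\label{sec:two}

In this section, we compute $\delta_2^K$ and deduce that algebras of BMR type exist only for spetsial groups.

\subsection{The Formula}

\begin{proposition}\label{prop:two}
For irreducible $\Gamma$ of rank two, $\delta_2^K=-o_KD_{t_K/j^2}$, with $o_K$ given by \eqref{eq:oK}.
\end{proposition}
\begin{proof}
Let $\Xi$ be a matrix of functions of bidegree $(-2,-2)$, and put
\[
g=\exp D_\Phi,\qquad\Phi=\sum_H\bigl(n_H\log x_H\log y_H+\kappa(e_H)t_H/j_H^2\bigr)+\eta_i\Xi^i_j\psi^j.
\]
Near a general point of $S_H$, let $\hat\Phi^H$ be the lift of $\Phi^H$ from Lemma~\ref{lem:first}. The Baker--Campbell--Hausdorff formula and \eqref{eq:comm} give, modulo order three,
\[
g=\exp(D_{Z_H})\exp(D_{\hat\Phi^H})\,g_H,
\]
where $Z_H$ has level one and
\[
M(Z_H)=\Xi-\tfrac12(E^x_H-E^y_H)(\Phi^H)-\tfrac12(e_H-2)\pa_{x_H}^2\pa_{y_H}^2\Phi^H\cdot\Pi_H+\sum_{H'\ne H}\frac{\kappa(e_{H'})\Pi_{H'}}{j_{H'}^2}.
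\]

We choose $\Xi$ so that each $M(Z_H)$ is regular near $S_H$. The entries of $\Xi$ are rational $2$-forms on $\bbP^1\times\bbP^1$. Their residues along $x_H=0$ and $y_H=0$ must be those of
\[
\pm\tfrac12\sum_{H'\ne H}n_Hn_{H'}[\Pi_{H'},\Pi_H]/(j_Hj_{H'}),
\]
respectively. These residues are $1$-forms with simple poles. They are regular at $x_H=y_H=0$ by $\Gamma_H$-invariance, and their residues match at $x_H=y_{H'}=0$ by antisymmetry of the commutator. So partial fractions give a solution $\Xi$. It is unique, hence $\Gamma$-equivariant.

The automorphism $\exp D_{\hat\Phi^H}$ preserves the condition at $H$ in \eqref{eq:cond}. If $\hat a\in\widehat\W^K[\varphi^{-1}]$ lifts $a$, then $gg_K^{-1}\hat a$ therefore satisfies the conditions at $H\ne K$ modulo order three, and fails the one at $K$ by $D_{Z_K}a$. It remains to evaluate $M(Z_K)_{KK}$ at the point $x=y=1$ of $S_K$.

Write $H=\{x_K=u_Hx\}$, allowing $u_H=\infty$, so that $T_H=|u_H|^{-2}$. The residue of $\Xi_{KK}$ at $(u_H,\bar u_{H'})$ is $\mathrm i\,n_Hn_{H'}\operatorname{Im}(u_H\bar u_{H'})/|u_H-u_{H'}|^2$. Summing over ordered pairs of distinct lines other than $K$, we get
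\begin{align*}
\Xi_{KK}&=\sum n_Hn_{H'}\frac{\sin^2\arg(u_H/u_{H'})}{|u_H-u_{H'}|^2}\\
&=\sum n_Hn_{H'}\operatorname{Re}\Bigl(\frac1{2u_H\bar u_{H'}}+\frac1{\bar u_H(u_H-u_{H'})}\Bigr).
\end{align*}
The second equality is Melnikov's identity for the Menger curvature of the triangle $0,u_H,u_{H'}$ \cite{Mel95}. The normal derivative of $\prod_{H'\ne H}x_{H'}^{n_{H'}}$ vanishes on $H$, which says that
\[
\sum_{H'\ne H}\frac{n_{H'}}{u_H-u_{H'}}=\frac{(N_\Gamma-n_H)\bar u_H}{1+|u_H|^2},
\]
where $K$ is now included, with $u_K=0$. Hence
\[
\Xi_{KK}=\sum_{H\ne K}n_H\Bigl(\frac{(N_\Gamma-n_H)T_H}{1+T_H}-\bigl(\tfrac12n_H+n_K\bigr)T_H\Bigr).
\]
The other terms of $M(Z_K)_{KK}$ contribute
\[
\sum_{H\ne K}\bigl(-\tfrac12(n_K-1)n_HT_H^2+\kappa(e_H)(T_H+T_H^2)\bigr).
\]
The total is $-o_K$ if $\kappa(e)=-(e-1)(e-2)/2$.

To confirm this value, take $G(e,1,2)$ and a line $K$ that is not an axis. The two axes contribute $(e-1)(e-2)$ to \eqref{eq:oK}. The other lines contribute $-(e-1)(e-2)$, because $\sum_{l=1}^{e-1}\cot^2(\pi l/e)=(e-1)(e-2)/3$. So $o_K=0$. The total also vanishes, by Proposition~\ref{prop:imprim} and since $D_{t_K/j^2}\ne0$ (see the next proof). This determines first $\kappa(2)$ and then every $\kappa(e)$.
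\end{proof}

\begin{lemma}\label{lem:nec}
If $\calP(\W_\Gamma)$ contains a homogeneous polynomial $a$ in the $y_i$ that does not vanish on $S_K$, then $o_K=0$.
\end{lemma}
\begin{proof}
For $\Phi=t_K/j^2$, the vector $\Psi_{(0)}x_K^e$ is a non-zero multiple of $x_K^{e-1}\pa^2x_K$, so $\Psi\notin\pa\U_e$. One checks that $D_\Phi(j+j_K)=0$, so that \eqref{eq:XY} and \eqref{eq:vir} apply and give $D_\Phi y\ne0$. The component of type $(1,1)$ of $D_\Phi a$ is $\pa_ya|_{S_K}\,D_\Phi y$. It is non-zero and has negative $x$-degree, whereas $\delta^K_2a=0$.
\end{proof}

\subsection{Evaluation}
For $G(e,p,2)$ with $p<e$ and $K$ an axis, $T_H=1$ for $e$ lines and $T_H=0$ for the other axis. This gives $o_K=e(e/p-e)/2$, which is non-zero for $1<p<e$.

For the exceptional groups, the reflecting lines are vertices ($\mathsf v$), face centres ($\mathsf f$) or edge midpoints ($\mathsf e$) of a regular polyhedron on the sphere $\bbP^1$. Then $T_H=\cot^2(\vartheta/2)$, where $\vartheta$ is the spherical distance from $K$. The following table lists the sums of $T_H$, $T_H^2$ and $T_H/(1+T_H)$ over the points $H\ne K$ of each orbit.
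\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lc|ccc}
&K&\mathsf v&\mathsf f&\mathsf e\\\hline
\text{tetrahedron}&\mathsf v&(\frac32,\frac34,1)&(6,12,2)&(12,42,3)\\
&\mathsf e&(8,28,2)&(8,28,2)&(4,4,2)\\\hline
\text{octahedron}&\mathsf v&(4,4,2)&(16,56,4)&(28,140,6)\\
&\mathsf f&(12,42,3)&(\frac{15}2,\frac{51}4,3)&(36,300,6)\\
&\mathsf e&(14,70,3)&(24,200,4)&(\frac{46}3,\frac{346}9,5)\\\hline
\text{icosahedron}&\mathsf v&(15,35,5)&(55,395,10)&(90,830,15)\\
&\mathsf f&(33,237,6)&(36,\frac{333}2,9)&(126,2694,15)\\
&\mathsf e&(36,332,6)&(84,1796,10)&(\frac{196}3,\frac{18668}{45},14)
\end{array}
\]
The next table gives the orders $(e_{\mathsf v},e_{\mathsf f},e_{\mathsf e})$ and the resulting value of $o_K$ on the first orbit of reflecting lines.
\[
\begin{array}{ccr|ccr|ccr}
G_4&(3,1,1)&0&G_8&(4,1,1)&0&G_{16}&(5,1,1)&-10\\
G_5&(3,3,1)&-6&G_9&(4,1,2)&-8&G_{17}&(5,1,2)&-115\\
G_6&(3,1,2)&0&G_{10}&(4,3,1)&-40&G_{18}&(5,3,1)&-345\\
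G_7&(3,3,2)&-54&G_{11}&(4,3,2)&-240&G_{19}&(5,3,2)&-1650\\
&&&G_{12}&(1,1,2)&-32&G_{20}&(1,3,1)&-99\\
&&&G_{13}&(2,1,2)&-88&G_{21}&(1,3,2)&-12\\
&&&G_{14}&(1,3,2)&0&G_{22}&(1,1,2)&-308\\
&&&G_{15}&(2,3,2)&-336&&&
\end{array}
\]
On the second orbit, we find $o_K=20-20=0$ for $G_6$ and $o_K=112-112=0$ for $G_{14}$.

\begin{theorem}\label{thm:nec}
If a complex reflection group $\Gamma$ of any rank admits an algebra of BMR type, then $\Gamma$ is spetsial.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:contained}, every invariant polynomial in $y$ lifts to $\W_\Gamma$. Suppose that $\Gamma$ is not spetsial. Then it has an irreducible parabolic subgroup $\Gamma'$ of rank two that is not spetsial: $G(e,p,r)$ contains $G(e,p,2)$, and $G_{31}$ contains $G(4,2,2)$ \cite[Appendix~C]{OT92}. Choose a line $K$ of $\Gamma'$ with $o_K\ne0$, and a homogeneous $\Gamma$-invariant $a(y)$ that does not vanish on the corresponding line.

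As in \eqref{eq:local}, $\W_\Gamma$ lies in the localisation of $\W_{\Gamma'}\otimes F$ at a general point of $V^{\Gamma'}$. Expand the denominators of a lift of $a$ at this point. In the second factor, evaluate $x$ at the point and set all other variables to zero. Every homogeneous component of the result lies in $\W_{\Gamma'}$, and one of them lifts the restriction of $a$. This contradicts Lemma~\ref{lem:nec}.
\end{proof}

\section{The Groups $G_4$, $G_6$, $G_8$ and $G_{14}$}\label{sec:exc}

In this section, we prove $\calP(\W_\Gamma)=\C[\calM_\Gamma]$ for the four remaining groups. By Section~\ref{sec:two}, they satisfy $\delta_2^K=0$.

Let $f_4,f_4',f_6$ and $f_6,f_8,f_{12}$ be Klein's tetrahedral and octahedral forms, where $f_4'$ vanishes on the reflecting lines of $G_4$. The basic invariants $(\beta_1,\beta_2)$ of the four groups are $(f_4,f_6)$, $(f_4,f_6^2)$, $(f_8,f_{12})$ and $(f_6,f_{12}^2)$. In unitary coordinates $(u,x)$ centred at a vertex, a face and an edge of the octahedron, $f_6$ is, up to a phase,
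\begin{equation}\label{eq:f6}
\begin{gathered}
ux^5-u^5x,\qquad\sqrt{2/27}\,(x^6+5\sqrt2\,x^3u^3-u^6),\\
\tfrac14(x^6-5x^4u^2-5x^2u^4+u^6).
\end{gathered}
\end{equation}
For $G_8$, let $a\in\C[\calM_\Gamma]$ be the Hamiltonian vector field of $f_6$, of bidegree $(5,1)$. For the other groups, let $a=\beta_1$. Then $a\in\calP(\W_\Gamma)$ has $x$-degree $p=4,4,5,6$, respectively. In each case the coefficient of $x_K^{e_K}$ in $a$ is non-zero for every $K$.

\subsection{Order Three}

\begin{proposition}\label{prop:three}
For the four groups, $\delta^K_3=0$ for all $K$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:U}~(4), only the types $(1,1)$, $(e+1,1)$, $(1,e+1)$ and $(2,2)$ can occur. By Proposition~\ref{prop:obs}, $Da$ has no component with $\mu>p-3$, and $D\bar a$ has none with $\nu>p-3$. In formulae inside $\U_e$ we drop the index $K$. We first treat every line except the edge midpoints of $G_{14}$.

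\emph{Type $(1,1)$.} Up to a common factor, this component of $\Psi_{(0)}$ acts by $x\mapsto\pa^3x$ and $y\mapsto\pa^3y$. So the component of type $(e,0)$ of $\ev(Da)$ is a non-zero multiple of $x^{e-1}\pa^3x$. This is impossible if $e>p-3$, which leaves the face centres of $G_{14}$, where $e=p-3=3$.

There, the component of type $(3,0)$ of $Da$ involves no tangential variables other than $y$, $\eta$ and their derivatives. It is annihilated by $\Lambda=-(Q\tQ(j+j_K))_{(2)}$. Since $\Lambda\pa^ny=n(n-1)\pa^{n-1}y$, the operator $\Lambda$ commutes with $\ev$ on such vectors. But $\Lambda(x^2\pa^3x)=12x^2\pa^2x$ is non-zero in $\U_3$. So the type $(1,1)$ does not occur.

\emph{Types $(e+1,1)$ and $(1,e+1)$.} For $\ev\Phi=t\,\pa(x^e)$, the component of type $(2e,0)$ of $\ev(Da)$ is a non-zero multiple of
\[
x^{e-1}\pa\bigl(x^{e-1}(\pa x)^2\bigr)\equiv-(e-1)x^{2e-3}(\pa x)^3\ne0.
\]
Since $2e>p-3$, this type does not occur. The other one is excluded by $\bar a$ and the symmetry $\iota$.

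\emph{Type $(2,2)$.} Let $\ev\Phi=t(\alpha y\pa x+\alpha'x\pa y)$. The part of $\Psi$ without fermions is $-\pa x\,\pa y\,(\alpha y\pa x+\alpha'x\pa y)$. As $e+1>p-3$, we must have $\Psi_{(0)}x^e=0$. Applying $(x^e)_{(0)}$ to this vector gives a non-zero constant times
\[
(\alpha+(e-1)\alpha')\,x^{2e-3}(\pa x)^3.
\]
So $\alpha+(e-1)\alpha'=0$, and symmetrically $\alpha'+(e-1)\alpha=0$. By Lemma~\ref{lem:U}~(4), $\ev\Phi=0$.

\emph{The edge midpoints of $G_{14}$.} We now have a global $3$-lift $v$ of $\bar\beta_1$ whose error is zero at the face centres and $D\bar\beta_1$ at an edge midpoint $K$. The operator $\beta_{1(0)}^3$ makes this error pure and annihilates all terms of higher level. By Lemma~\ref{lem:pure}, $\beta_{1(0)}^3v$ lies in $\W_\Gamma$ up to a pure vector $P$ of degree $12$. This vector is a differential polynomial in $\beta_1,\beta_2$ with poles only along $\beta_2=0$. Near $K$ it differs from $\beta_{1(0)}^3D\bar\beta_1$ by a regular one.

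Restrict to arcs with $\beta_1=1$. Since $\beta_2$ has degree $24$, all terms of $P$ have total degree at most zero in $\beta_2$ and its derivatives. Near $K$, the function $\beta_2$ is $x_K^2$ times a unit, so all terms of $\beta_{1(0)}^3D\bar\beta_1$ and of the regular difference have positive total degree. Hence the restriction of $\beta_{1(0)}^3D\bar\beta_1$ is regular.

Up to a factor, $\beta_{1(0)}^3$ substitutes the gradient of $\beta_1$ for the $y_i$ and sets $\eta=0$. By \eqref{eq:f6}, we conclude that, in the lowest occurring normal degree,
\begin{equation}\label{eq:word}
\bigl(6\ev(Dy)-10\,y\,\Psi_{(0)}y\bigr)\big|_{y=\rho x,\ \eta=0}=0\quad\text{in }\U_2,\qquad\rho=-5/3.
\end{equation}
In the first term $Dy$ refers to the tangential coordinate, and it is computed from \eqref{eq:XY}.

For the type $(1,1)$, the substitution turns $\ev(Dy)$ and $y\Psi_{(0)}y$ into $-\rho x\pa^3x$ and $\rho^2x\pa^3x$. So \eqref{eq:word} reads $-2\rho(3+5\rho)x\pa^3x=0$, which is false. The types $(3,1)$ and $(1,3)$ are then excluded as before. Finally, let $\ev\Phi=ty\pa x$. Up to fermions, $\Psi_{(0)}x=2y\,\pa x\,\pa^2x$ and $\Psi_{(0)}y=-2\pa(y\,\pa y\,\pa x)$. The two terms become $-4\rho^2x(\pa x)^3$ and $2\rho^3x(\pa x)^3$ in $\U_2$. So \eqref{eq:word} reads $-4\rho^2(6+5\rho)x(\pa x)^3=0$, which is again false.
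\end{proof}

Consequently $\bar a$ has a global $4$-lift. For $G_4$ and $G_6$, this shows $\bar\beta_1\in\calP(\W_\Gamma)$.

\subsection{Higher Orders}
For $G_8$ and $G_{14}$, the invariants of bidegree $(n,n)$ with $n\le4$ are spanned by the powers of $x^iy_i$ and one harmonic function $\tau_4$ of bidegree $(4,4)$. On the sphere $\{y=\bar x,\ |x|=1\}/\mathrm U(1)$, the function $\tau_4$ is a multiple of $X^4+Y^4+Z^4-3/5$. It does not vanish at any reflecting line. By harmonicity, its terms in $1$ and $j_K$ are proportional to $j^4-16j^3j_K$. Thus $c(\tau_4)\ne0$, whereas $c((x^iy_i)^4)=0$.

\begin{proposition}\label{prop:higher}
For $G_8$ and $G_{14}$, we have $\tau_4\in\calP(\W_\Gamma)$, and all $\delta_k^K$ vanish.
\end{proposition}
\begin{proof}
Let $\hat a\in\W_\Gamma$ lift $a$, and let $v$ be a global $4$-lift of $\bar a$. Then $\hat a_{(1)}v$ is a global $3$-lift of a function $\tau$ of bidegree $(4,4)$. We first show that $\tau$ is not constant on the sphere.

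For $G_{14}$, the level-one term of $v$ is $-\sum_Hn_H(\pa_{y_H}\bar a/y_H)Q(\eta_H/x_H)$. So on the sphere
\[
\tau=\tfrac12\sum_{i,j}|\pa_{x^i}\pa_{x^j}a|^2+\sum_Hn_H|\pa_{x_H}a/x_H|^2.
\]
By \eqref{eq:f6} and the first table of Section~\ref{sec:two}, this is $25+2\cdot16+28=85$ at a vertex and $\frac2{27}(450+36\cdot26)=308/3$ at a face centre.

For $G_8$, put $A_H=\pa_{y_H}a/x_H$ and $B_H=\pa_{x_H}a/y_H$. Then $\hat a=a-\sum_Hn_HA_H\pa\log x_H$. Up to fermions, the level-one term of $v$ is
\[
-\sum_Hn_H\bigl(\bar A_H\pa\log x_H+(\bar B_H-\bar A_H)\pa\log y_H\bigr).
\]
Indeed, these expressions have the poles prescribed by $J$ and $\bW$, and there are no regular invariants of their degrees. On the sphere we obtain
\[
\tau=\tfrac12\sum_{i,j}|\pa_{x^i}\pa_{x^j}a|^2-\sum_{i,j}|\pa_{y_i}\pa_{x^j}a|^2+\sum_Hn_H\bigl(|B_H-A_H|^2-2|A_H|^2\bigr).
\]
This is $200-50+15\cdot14-3\cdot50=210$ at a vertex and $\frac2{27}(900-900-36\cdot36)=-96$ at a face centre.

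Next we improve the lift $w$ of $\tau$. Since $\delta_3^K=0$, we may assume that its errors have no poles. They have bidegree $(1,1)$, so they are bilinear in the normal variables. Subtracting a $\mathrm U(2)$-invariant bilinear vector removes the error on one orbit of lines. This suffices for $G_8$.

For $G_{14}$, remove the error at the face centres, and suppose that an error $r\ne0$ remains at the edge midpoints. We claim that a word in non-negative $\calN=2$ modes maps $r$ to a non-zero multiple of $t$. The part of $r$ without fermions arises from $xy$ by applying a polynomial in $\pa$ and $\pa_-$, where $\pa_-$ is the derivative of the first factor minus that of the second. The mode $j_{(1)}$ differentiates this polynomial in $\pa_-$ and annihilates fermions. If the degree in $\pa_-$ is at least two, we thus reach a multiple of some $\pa^m(y\pa x-x\pa y)\equiv-2\pa^mt$, and the Virasoro mode $L_1$ removes the derivatives. Otherwise $r$ is equivalent to a purely fermionic vector, and the first case applies to $Q\tQ r$.

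Apply the word to $w$, and subtract a multiple of $J_{(-1)}J$ to remove the level-zero term. The level-one term of the result is a $\Gamma$-invariant bilinear vector whose class is zero at the face centres and non-zero at the edge midpoints. This is impossible, since such a vector is $\mathrm U(2)$-invariant.

So $\tau$ has a global $4$-lift. Hence $\tau$ and $\tau_4$ lie in $\calP(\W_\Gamma)$, and Lemma~\ref{lem:bound} gives $\delta^K_k=0$ for $k\ge4$.
\end{proof}

\begin{theorem}\label{thm:lift}
If $\Gamma$ is spetsial of rank at most two, then $\calP(\W_\Gamma)=\C[\calM_\Gamma]$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:cyclic} and~\ref{prop:imprim}, only the four exceptional groups remain. Setting $(y_1,y_2)=(x^2,-x^1)$ identifies the part of $\C[\calM_\Gamma]/(x^iy_i)$ of bidegree $(m,n)$ with the binary forms of degree $m+n$ that transform by the $n$-th power of the determinant. By Klein's description of the semi-invariants, $\C[\calM_\Gamma]$ is therefore generated by $x^iy_i$, the following elements and their conjugates:
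\[
\begin{array}{c|l}
G_4&f_4\,(4,0),\ f_4'\,(3,1),\ f_6\,(6,0),\ f_6\,(3,3)\\
G_6&f_4\,(4,0),\ f_6\,(3,3),\ f_4'^2\,(6,2),\ f_4'f_6\,(9,1),\ f_6^2\,(12,0)\\
G_8&f_6\,(5,1),\ f_8\,(8,0),\ f_{12}\,(12,0),\ f_8\,(4,4),\ f_{12}\,(8,4)\\
G_{14}&f_6\,(6,0),\ f_8\,(4,4),\ f_{12}\,(9,3),\ f_8^2\,(14,2),\ f_8f_{12}\,(19,1),\ f_{12}^2\,(24,0)
\end{array}
\]
On harmonic representatives, the bracket with $\beta_1$ lowers $n$ by one and replaces a form by a non-zero multiple of its Jacobian with $\beta_1$. We argue by induction on the degree.

For $G_4$ and $G_8$, all listed elements except the last, and their conjugates, lift by Lemma~\ref{lem:pure} and Propositions~\ref{prop:obs}~(3), \ref{prop:three} and~\ref{prop:higher}. The last is $\{\beta_1,\bar a\}$. For $G_6$ and $G_{14}$, we have $\beta_1$, $\bar\beta_1$ and the second element, which is $\{\beta_1,\bar\beta_1\}$ or $\tau_4$. Repeated brackets with $\beta_1$ produce the rest of the row. In the last step the Jacobian is prime to $\beta_1$, so it can serve as $\beta_2$. Brackets with $\bar\beta_1$ produce the conjugates.
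\end{proof}

\section{Simplicity and Associated Variety}\label{sec:var}

In this section, $\Gamma$ is spetsial of rank at most two and $W=\W_\Gamma$. We show that $W$ is simple and that the kernel of the Poisson surjection $\calP\colon R_W\to\C[\calM_\Gamma]$ is the nilradical. Let $\bW_i\in W$ lift $\bar\beta_i$.

\subsection{Zero Modes}

\begin{lemma}\label{lem:zero}
A non-zero homogeneous $u\in\C[V]^\Gamma$ of degree $d$ is mapped to a non-zero constant by a product of at most $d$ of the operators $\bW_{i(p_i-1)}$. The algebra $W$ is simple.
\end{lemma}
\begin{proof}
The modes that preserve $\Delta$ act by differential operators on $\C[V_\reg]$, the part of $F_\reg$ with $\Delta=0$. Conjugate them by $\mathcal J=\prod_Hx_H^{n_H}$. By Proposition~\ref{prop:cyclic}, the conjugated zero modes of the strong generators of $\W^H$ are regular along $H$. They generate the Zhu algebra, so the same holds for all of $\W^H$. Thus $\mathcal J\,\bW_{i(p_i-1)}\mathcal J^{-1}$ has polynomial coefficients, degree $-p_i$ and principal symbol $\bar\beta_i$. It therefore equals $\bar\beta_i(\pa/\pa x)$.

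If all these operators annihilate $\mathcal Ju$, then $\mathcal Ju$ is harmonic for $\Gamma$. Its degree is then at most $\deg\mathcal J$, so $d=0$. This proves the first claim, and Lemma~\ref{lem:sing} gives simplicity.
\end{proof}

\begin{lemma}\label{lem:bern}
If $v\ne0$ is a vector in a weak $W$-module, then some mode of $\beta_1$ does not act nilpotently on $v$.
\end{lemma}
\begin{proof}
Let $u\in\C[V]^\Gamma$. By locality,
\[
(w-z)^{p_i}\bW_i(w)u(z)v=(w-z)^{p_i}u(z)\bW_i(w)v.
\]
The order of this series in $z$ is at least $\ord u(z)v$, and its order in $w$ is at least $\ord\bW_i(w)v$. At $w=z$ it equals $(\bW_{i(p_i-1)}u)(z)v$. By Lemma~\ref{lem:zero}, $\ord\beta_1(z)^nv\le Cn$ for a constant $C$. If every mode were nilpotent on $v$, this order would grow faster than linearly.
\end{proof}

\subsection{Nilpotency}
The following proof uses a depth argument in the manner of Moy and Prasad \cite{MP94}.

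\begin{proposition}\label{prop:nil}
Every element of the kernel of $\calP\colon R_W\to\C[\calM_\Gamma]$ is nilpotent.
\end{proposition}
\begin{proof}
We treat rank one first and then rank two, by the same argument.

\emph{Step 1: away from the origin.} Let $W'=W[\beta_i^{-1}]$. \'Etale locally over $V/\Gamma$, this algebra is $F$ in rank one and $\W_e\otimes F$ in rank two. The formation of $R_{W'}$ commutes with \'etale base change. By Proposition~\ref{prop:cyclic}~(4) and the case of rank one, $R_{W'}$ is therefore finitely generated, and the kernel of $\calP$ on it is nil. As $\Delta\ge0$, the algebra $W'$ is strongly generated by $\beta_i^{-1}$, the $\beta_l$ and finitely many homogeneous $u_l\in W$ with $\Delta(u_l)>0$.

Suppose that a minimal prime $\mathfrak p\subset R_W$ does not contain $\ker\calP$. It is graded and Poisson, and by the above it contains all $\beta_i$. So it contains the $p_i$-fold bracket of $\bW_l$ with $\beta_i$. This element has $\bD=0$ and the symbol $p_i!\,\beta_i(\nabla\bar\beta_l)$. These polynomials vanish simultaneously only at $y=0$, and $\calP$ is injective in degree $\bD=0$. Hence $\mathfrak p$ contains all $\bW_l$.

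It now suffices to show that $\mathfrak p$ contains every vector with $q=0$ and $h>0$. For then $J\in\mathfrak p$, so $\mathfrak p$ contains all vectors of non-zero charge, and thus $\ker\calP$. We may restrict to quasi-primary vectors, as they span $R_W$.

\emph{Step 2: a module.} Let $\omega$ be the map from $W$ to the fraction field of $R_W/\mathfrak p$. A product of $m$ modes whose indices add up to less than $-m$ has its image in $\ker\omega$. To see this, move a mode of index at most $-2$ to the left and use induction on $m$. Commuting with a mode of negative index lowers the sum of the indices.

So $\omega$ generates a weak module $N$ under the contragredient action, with the following property. For quasi-primary $u$ of weight $h$, the modes $u_{(n)}$ with $n\ge2h$ are locally nilpotent on $N$. So is $u_{(2h-1)}-\epsilon\omega(u)$, where $\epsilon$ is a root of unity.

Let $\sigma$ be the largest value of $(n+1)/p_i$ for which $B=\beta_{i(n)}$ is not nilpotent on $\omega$. It exists by Lemma~\ref{lem:bern}, and $\sigma<1$. The adjoint action of any mode of a $\beta_l$ lowers the $\Delta$-weight of fields, so it is locally nilpotent. Hence the modes $\beta_{l(n)}$ with $n+1>\sigma p_l$ are locally nilpotent on $N$, and we can form the Ore localisation $N'=N[B^{-1}]$. The image $\bar N$ of $N$ in $N'$ is non-zero. On $N'$ the field $\beta_i(z)$ is inverted by a geometric series, so $N'$ is a weak module over $W'=W[\beta_i^{-1}]$.

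\emph{Step 3: depth.} For $\lambda>1-\sigma$, define the depth of a mode $u_{(n)}$ to be
\[
n+1-\sigma\bD(u)-\lambda\Delta(u).
\]
Call $v\in N'$ \emph{$\lambda$-bounded} if the modes of positive depth of the strong generators annihilate it. Depth is additive in normally ordered products. Passing to a commutator, or from a mode of $\pa u$ to the equal mode of $u$, raises it by at least $\sigma+\lambda-1>0$. Moreover, commutators lower the total $\Delta$-weight of the fields involved.

By induction on this weight, every word of positive depth annihilates a $\lambda$-bounded vector. The modes of depth zero therefore make the $\lambda$-bounded vectors into an $R_{W'}$-module, on which vectors without a mode of depth zero act as zero.

Choose $\lambda_0$ with $\max(1,1-\sigma)<\lambda_0<2-\sigma$. Some non-zero vector of $\bar N$ is annihilated by all $\beta_{l(n)}$ with $n+1>\sigma p_l$, and it is $\lambda$-bounded for large $\lambda$. The condition changes only on a discrete set of values of $\lambda$. So there is a least $\lambda\ge\lambda_0$ for which $\bar N$ contains a non-zero $\lambda$-bounded vector $v$.

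Since $\lambda>1$, the classes of the $\bW_l$ act nilpotently on $v$ by Step~2. By Step~1, each $u_l$ is nilpotent in $R_{W'}$ modulo the $\bW_l$, so it also acts nilpotently on $v$. We may thus assume that the modes of depth zero of all $u_l$ annihilate $v$. Then $v$ is bounded for a slightly smaller value, and hence $\lambda=\lambda_0$.

Finally, let $u$ be quasi-primary with $q=0$ and $h>0$. The mode $u_{(2h-1)}$ has depth $(2-\sigma-\lambda_0)h>0$, so it annihilates $v$. By Step~2, $\omega(u)=0$.
\end{proof}

Theorems~\ref{thm:nec} and~\ref{thm:lift}, Lemma~\ref{lem:zero} and Proposition~\ref{prop:nil} now combine to give the Main Theorem.

\begin{theorem}
A complex reflection group $\Gamma$ of rank at most two admits an algebra of BMR type if and only if it is spetsial. In that case:
\begin{enumerate}
\item $\W_\Gamma$ is a simple $\calN=2$ vertex operator superalgebra of CFT-type and central charge $c_\Gamma$.
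\item $\W_\Gamma$ is a subalgebra of BMR type of the $\beta\gamma bc$-system $\Omega_\Gamma$ of rank $r$.
\item $\calP$ induces an isomorphism of Poisson varieties $X_{\W_\Gamma}\cong\calM_\Gamma$.
\end{enumerate}
\end{theorem}

\end{document}
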